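# Sketching Sparse Matrices at the Optimal Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A $p\times p$ matrix $X$ is $d$-distributed sparse if no row or column has more than $d$ non-zeros. Dasarathy, Shah, Bhaskar and Nowak showed that $\ell_1$ minimization recovers any one such matrix, with high probability, from an $m\times m$ sketch $AXB^T$ with $m=O(\sqrt{dp}\,\log p)$.

We show that the correct order of $m$ is $\sqrt{dp\log(ep/d)}$, for every $1\le d\le p$. At this dimension, one pair of sparse binary matrices recovers all $d$-distributed sparse matrices simultaneously. Recovery is stable under perturbations of both $X$ and the sketch, and one may take $B=A$. A matching lower bound for stable recovery holds for every linear sketch and every decoder. The main idea is to give the two sketching matrices very different degrees, so that the logarithm is paid only once. The method also gives optimal bounds for tensors and for a wide range of rectangular matrices.

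## 1 Introduction

Large matrices are often observed only after their rows and columns have been pooled. If a random vector $\xi$ with covariance $X$ is compressed to $A\xi$, the observable covariance is $AXA^T$. If the vertices of a graph are placed in overlapping groups, the edge counts between groups have the same form. In both examples it is common for each variable or vertex to interact with only a few others.

Dasarathy, Shah, Bhaskar and Nowak [4] called this structure *distributed sparsity* and showed that it makes pooling reversible. Their work leaves three questions.

- **Sketch size.** Their sketch has a factor $\log^2p$ more entries than the matrix has non-zeros. How much of this factor is necessary?
- **Uniformity.** Their guarantee concerns a matrix fixed before the pools are drawn. Can one choice of pools serve every matrix?
- **Range.** Their analysis treats square matrices with constant or polylogarithmic $d$. What happens for larger $d$, for other shapes, and for tensors?

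We answer the first two questions for all $d$, and then treat rectangular matrices and tensors.

### 1.1 Problem Setup and Main Results

We observe $Y=AXB^T$, where $A,B\in\mathbb R^{m\times p}$ are known. Writing $\|\cdot\|_1$ for the entrywise $\ell_1$ norm, we use the same decoder as [4]:

$$\text{minimize }\|\tilde X\|_1\quad\text{subject to}\quad A\tilde XB^T=Y.\tag{P$_1$}$$

Let $\mathcal B(m,p,\delta)$ be the distribution on $\{0,1\}^{m\times p}$ in which each column independently receives $\delta$ ones in uniformly random distinct positions. This is the random bipartite ensemble of [4], in its version without replacement. Theorem 1 of [4] states that, with $\delta$ of order $\log p$ and $m$ of order $\sqrt{dp}\log p$, the program (P$_1$) recovers a fixed $d$-distributed sparse matrix with high probability.

Throughout, logarithms are natural and

$$L=\log(ep/d).$$

**Theorem 1.** *There is an absolute constant $C$ with the following property. For all integers $1\le d\le p$ there are $A,B\in\{0,1\}^{m\times p}$, with $\delta_A$ and $\delta_B$ ones per column, such that*

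$$m\le C\sqrt{dpL},\qquad \delta_A\le CL,\qquad\delta_B\le C,$$

*and every $d$-distributed sparse $X$ is the unique solution of* (P$_1$). *The random construction of Section 2.2 gives such a pair with probability at least $1-1/(2p^2)$. Recovery also holds when both $A$ and $B$ are replaced by the $2m\times p$ matrix $S$ obtained by stacking them.*

Three consequences deserve mention.

1. The sketch has $O(dp\log(ep/d))$ entries, compared with $O(dp\log^2p)$ in [4].
2. The matrix $X$ may be chosen with full knowledge of $A$ and $B$.
3. Changing one entry of $X$ changes $O(L)$ entries of $AXB^T$, compared with $O(\log^2p)$ in [4].

The same matrices tolerate model error and noise. Let $\sigma_d(X)$ be the $\ell_1$ distance from $X$ to the set of $d$-distributed sparse matrices. Given a corrupted sketch $\hat Y$, consider

$$\text{minimize }\|\tilde X\|_1\quad\text{subject to}\quad\|A\tilde XB^T-\hat Y\|_1\le\eta.\tag{P$_2$}$$

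**Theorem 2.** *The matrices of Theorem 1 also have the following property, on the same event. For every $X\in\mathbb R^{p\times p}$ and every $\hat Y$ with $\|AXB^T-\hat Y\|_1\le\eta$, every solution $X^*$ of* (P$_2$) *satisfies*

$$\|X^*-X\|_1\le3\sigma_d(X)+\frac{6\eta}{\delta_A\delta_B}.$$

*The same bound holds for the sketch $SXS^T$.*

The dimension cannot be reduced by more than a constant factor, even if the product structure is abandoned. For the sketches above, take $M=m^2$ in the next theorem.

**Theorem 3.** *There is an absolute constant $c>0$ such that the following hold for linear maps $\Phi:\mathbb R^{p\times p}\to\mathbb R^M$ with $M\ge1$.*

*(a) Suppose that $d\ge2$ and that every $d$-distributed sparse $X$ has minimal $\ell_1$ norm among the matrices with image $\Phi X$. Then $M\ge c\,dpL$.*

*(b) Let $\Phi$ and a decoder $\Delta$ be jointly random, and let $\kappa\ge1$. Suppose that each fixed $X$ satisfies $\|\Delta(\Phi X)-X\|_1\le\kappa\,\sigma_d(X)$ with probability at least $1/2$. Then $M\ge c\,dpL/\log(2\kappa)$.*

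Theorem 1 uses unequal degrees. We also improve the result of [4] with no change to its sampling scheme.

**Theorem 4.** *Let $A,B\sim\mathcal B(m,p,\delta)$ be independent or equal, and consider the statement*

$$\text{every solution }X^*\text{ of (P}_1\text{) satisfies }\|X^*-X\|_1\le3\sigma_d(X).\tag{1}$$

*(a) For each $\gamma\in(0,1]$ there is $C_\gamma$ such that the following holds for all large $p$. If $d\le p^{1-\gamma}$, $\delta=\lceil C_\gamma\sqrt{\log p}\,\rceil$ and $m\ge50\delta\sqrt{dp}$, then each fixed $X$ satisfies (1) with probability at least $1-1/p$.*

*(b) There is an absolute constant $C$ such that the following holds for all large $p$. If $d\le p/\log^3p$, $\delta=144\lceil L\rceil$ and $m=\lceil CL\sqrt{dp}\,\rceil$, then with probability at least $1-1/p$ all $X$ satisfy (1).*

Part (a) replaces $\log p$ by $\sqrt{\log p}$ in both parameters of [4]. By Theorem 3(b), its dimension is optimal up to a factor depending on $\gamma$. Part (b) shows that the parameters of [4] already give uniform recovery.

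### 1.2 Rectangular Matrices and Higher Dimensional Signals

Consider $p_1\times p_2$ matrices with at most $d_r\le p_2$ non-zeros per row and $d_c\le p_1$ per column. After transposing if necessary, assume $k:=d_cp_2\le d_rp_1$. Corollary 2 of [4] handles this case by padding to a square, and the authors ask for the right scaling. In the next two results, approximation error is measured to the class in question.

**Corollary 1.** *There are absolute constants $C,C',c>0$ such that the following holds. Let $m_1\le p_1$ and $m_2\le p_2$, and suppose that for some integer $s\ge1$,*

$$m_1m_2\ge Cs\,k\log\frac{ep_1p_2}{k},\qquad m_2\ge Cs\,d_r\Big(\frac{ep_2}{d_r}\Big)^{1/s}.\tag{2}$$

*Then some $A\in\{0,1\}^{m_1\times p_1}$ and $B\in\{0,1\}^{m_2\times p_2}$ have the guarantee of Theorem 2 for the sketch $AXB^T$. If $d_cp_2=d_rp_1$, the single condition $m_1m_2\ge C'k\log(ep_1p_2/k)$ suffices. In every case, $m_1m_2\ge ck\log(ep_1p_2/k)$ is necessary.*

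Thus the bound is optimal for every shape of sketch when the row and column densities agree. Otherwise it is optimal whenever the second condition in (2) holds with bounded $s$.

**Corollary 2.** *Fix $q\ge2$, and consider arrays indexed by $[p]^q$ with at most $d$ non-zeros on each axis-parallel line. There are $q$ binary $m\times p$ matrices, one applied in each direction, with*

$$m=O_q\big((dp^{q-1}L)^{1/q}\big),$$

*such that $\ell_1$ minimization satisfies (1) for all arrays. This order of $m$ is necessary.*

### 1.3 Applications

**Covariance sketching.** Suppose samples with a $d$-distributed sparse covariance $\Sigma$ are compressed by $S$. If $\hat\Sigma$ is their uncompressed sample covariance, we observe $S\hat\Sigma S^T$. Since $\sigma_d(\hat\Sigma)\le\|\hat\Sigma-\Sigma\|_1$, Theorem 2 gives $\|X^*-\Sigma\|_1\le4\|\hat\Sigma-\Sigma\|_1$. The same pools can be reused for any number of data sets.

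**Graph sketching.** The rows of $S$ define $O(\sqrt{dpL})$ groups of vertices, with each vertex in $O(L)$ groups. The edge counts between these groups determine every graph of maximum degree $d$, and a linear program finds it.

### 1.4 Related Work and Obstacles to Common Approaches

To our knowledge, the bound of [4], which also appears in its journal version, was the best available for this problem.

General results on Kronecker products do not reach this regime, because a product handles arbitrary supports no better than its factors do [6, 12]. The hierarchical restricted isometry property of Roth et al. [13] allows larger supports, but it needs a factor with at least $p$ rows when all columns of $X$ are active. Wimalajeewa et al. [15] give algorithms for the two-sided model.

Related measurement models have also been studied. Chen, Chi and Goldsmith [3] recover sparse covariances from independent quadratic measurements, with a new sketching vector for each measurement. Bennett et al. [1] apply compressed sensing first to columns and then to rows in order to multiply matrices, using two one-sided sketches.

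The analysis in [4] makes the neighborhoods of $dp$ entries nearly disjoint in the tensor product graph. This forces $m^2\gtrsim\delta_A\delta_B\,dp$, and two logarithmic degrees then cost $\log^2p$. We compress one side at a time instead. The matrix $B$ acts on $d$-sparse vectors and has at least $\sqrt{dp}$ rows, so constant degree is enough for it. Each column of $XB^T$ then has $O(dp/m)$ non-zeros, and $A$ needs only $m\gtrsim(dp/m)L$ rows. The remaining obstacle is that (P$_1$) searches over dense matrices too. We overcome it with a nullspace inequality that involves only the measurements adjacent to the support.

Several ingredients are borrowed.

- Proposition 1 is a localized form of the expander argument of Berinde et al. [2]; see also [8, Chapter 13].
- Lemma 2 is the standard trade-off between the degree and size of a random expander. Indyk and Razenshteyn [11] exploit it for other sparsity models. Splitting heavy rows is also standard; see [9].
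- The two parts of Theorem 3 adapt the volume argument of Foucart et al. [7] and the superposition of scales of Do Ba et al. [5].
- Theorem 4(a) sharpens the collision estimates of [4, Lemma 1] by decoupling, and applies them as a cumulative coherence bound in the sense of Tropp [14].

## 2 Preliminaries and Notation

We write $[p]=\{1,\dots,p\}$. For an array $V$ and a set of positions $\Omega$, the array $V_\Omega$ agrees with $V$ on $\Omega$ and vanishes elsewhere.

A binary matrix $A$ is viewed as a bipartite graph with an edge $(u,a)$ whenever $A_{au}=1$. For a set $T$ of columns, $N_A(T)$ is the set of rows adjacent to $T$. The matrix has *degree* $\delta$ if every column has exactly $\delta$ ones. In that case $\|Ax\|_1\le\delta\|x\|_1$.

### 2.1 Distributed Sparsity

**Definition 1.** Let $1\le d_t\le p_t$ be integers for $t\in[q]$. A set $\Omega\subset[p_1]\times\dots\times[p_q]$ is *distributed* if each line in direction $t$ contains at most $d_t$ of its points. It is *$d$-distributed* when all $d_t$ equal $d$.

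Definition 3 of [4] also requires $\Omega$ to contain the diagonal. The resulting class of matrices lies between our classes for $d-1$ and $d$.

The lower bounds rest on the fact that there are many well-separated distributed sets. The proof is in Appendix A.

**Lemma 1.** *Let $P=p_1\cdots p_q$, $\theta=\min_td_t/p_t$ and $h=\lceil\theta P/(2q+2)\rceil$. There is a family $\mathcal F$ of binary arrays, with distributed supports of size at most $h$ and pairwise $\ell_1$ distances greater than $h/4$, such that*

$$\log|\mathcal F|\ge\frac h{60}\log\frac e\theta.$$

### 2.2 Random Bipartite Graphs, Expansion and the Sketching Matrices

**Definition 2.** A binary matrix $A$ of degree $\delta$ is a *$(K,\epsilon)$-expander* if $|N_A(T)|\ge(1-\epsilon)\delta|T|$ whenever $|T|\le K$.

**Lemma 2.** *Let $s$ and $1/\epsilon$ be positive integers, and let $1\le K\le p$. If*

$$n\ge6e\,\epsilon^{-2}sK(ep/K)^{1/s},$$

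*then a matrix drawn from $\mathcal B(n,p,3s/\epsilon)$ is a $(2K,\epsilon)$-expander with probability at least $1-1/(4p^2)$.*

The proof is in Appendix B.

To *split* a binary matrix at an integer level $\rho\ge1$, replace each row having $r>\rho$ ones by $\lceil r/\rho\rceil$ rows that partition its support and have at most $\rho$ ones each. Splitting preserves the degree $\delta$ and does not decrease the size of any neighborhood. It therefore preserves expansion, and it adds at most $\delta p/\rho$ rows.

**The construction.** Set

$$C_1=12e^2\cdot48^2,\qquad n=\big\lceil C_1\sqrt{dpL}\,\big\rceil,\qquad\rho=\big\lfloor\sqrt{p/(dL)}\big\rfloor.$$

Since $dL\le p$, we have $\rho\ge1$. Draw

$$A\sim\mathcal B(n,p,144\lceil L\rceil),\qquad B\sim\mathcal B(n,p,288),$$

and split $B$ at level $\rho$. This adds at most $288p/\rho\le576\sqrt{dpL}\le n$ rows. Pad both matrices with zero rows to $m=2n$ rows.

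**Remark.** Before splitting, each row sum of $B$ is binomial with mean at most $\rho/6$, so it exceeds $\rho$ with probability at most $2^{-\rho}$. If $d\le p/\log^3p$, then $\rho/\log p\to\infty$, and with high probability no row is split.

For Theorem 4(a) we need a different estimate, proved in Appendix C. For positions $f=(u,v)$ and $g$ in $[p]^2$, put

$$\mathcal N(f)=\{(a,b)\in N_A(u)\times N_B(v):a\ne b\},\qquad G_{fg}=|\mathcal N(f)\cap\mathcal N(g)|.$$

The diagonal of the sketch is omitted because it is overloaded when $B=A$.

**Lemma 3.** *Fix $\gamma\in(0,1]$, and let $t=\lceil15/\gamma\rceil$ and $\delta=\lceil30t\sqrt{\log p}\,\rceil$. Suppose $d\le p^{1-\gamma}$ and $m\ge50\delta\sqrt{dp}$. Let $A,B\sim\mathcal B(m,p,\delta)$ be independent or equal, and fix a $d$-distributed set $\Omega$. If $p$ is large enough in terms of $\gamma$, then with probability at least $1-7p^{-2}$,*

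$$\sum_{f\in\Omega\setminus\{g\}}G_{fg}\le\frac{\delta^2}8\qquad\text{for all }g\in[p]^2.$$

## 3 Proofs of Main Results

### 3.1 Proof of Theorems 1 and 2

We begin with vectors. The restriction to $N_A(T)$ in the next inequality is what allows it to be applied twice.

**Proposition 1 (Local nullspace property).** *Let $A$ be a $(2K,\epsilon)$-expander of degree $\delta$. For every vector $x$ and every $T$ with $|T|\le K$,*

$$\|x_T\|_1\le\frac1\delta\big\|(Ax)_{N_A(T)}\big\|_1+4\epsilon\|x\|_1.$$

*Proof.* Assume $r=|T|\ge1$, and give each edge $(u,a)$ the weight $|x_u|$. List $T^c$ in order of non-increasing $|x_u|$, and cut the list into blocks $T_1,T_2,\dots$ of size $r$, the last possibly smaller. Put $U=T\cup T_1$, with $T_1=\emptyset$ if $T^c$ is empty.

If $w$ edges join $T_l$ to $N_A(T)$, then $|N_A(T\cup T_l)|\le\delta|T\cup T_l|-w$. Expansion gives $w\le2\epsilon\delta r$. For $l\ge2$, each such edge has weight at most $\|x_{T_{l-1}}\|_1/r$. Hence the edges from $U^c$ to $N_A(T)$ have total weight

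$$W_1\le2\epsilon\delta\|x\|_1.$$

Next list $U$ as $u_1,u_2,\dots$ so that $y_j=|x_{u_j}|$ is non-increasing, and set $y_{|U|+1}=0$. Call an edge $(u_j,a)$ *repeated* if $a$ is adjacent to some $u_i$ with $i<j$. By expansion, at most $\epsilon\delta j$ repeated edges leave $\{u_1,\dots,u_j\}$. Summing by parts, the repeated edges have total weight

$$W_2\le\sum_j(y_j-y_{j+1})\,\epsilon\delta j=\epsilon\delta\|x_U\|_1.$$

The non-repeated edges leaving $T$ end in distinct rows of $N_A(T)$, and their total weight is at least $\delta\|x_T\|_1-W_2$. Every other edge into those rows is repeated or starts outside $U$. The triangle inequality in each of those rows gives

$$\big\|(Ax)_{N_A(T)}\big\|_1\ge\delta\|x_T\|_1-2W_2-W_1\ge\delta\|x_T\|_1-4\epsilon\delta\|x\|_1.\qquad\blacksquare$$

**Proposition 2 (Two-sided nullspace property).** *Let $B$ be a $(2d_r,\epsilon)$-expander of degree $\delta_B$ with at most $\rho$ ones per row. Let $A$ be a $(2\rho d_c,\epsilon)$-expander of degree $\delta_A$. For every matrix $V$, and every $\Omega$ with at most $d_r$ points per row and $d_c$ per column,*

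$$\|V_\Omega\|_1\le8\epsilon\|V\|_1+\frac{\|AVB^T\|_1}{\delta_A\delta_B}.$$

*Proof.* Put $Z=VB^T$ and $\Omega_i=\{j:(i,j)\in\Omega\}$, and define

$$\Omega'=\{(i,b):b\in N_B(\Omega_i)\}.$$

Apply Proposition 1 for $B$ to each row of $V$, with $T=\Omega_i$, and sum:

$$\|V_\Omega\|_1\le\delta_B^{-1}\|Z_{\Omega'}\|_1+4\epsilon\|V\|_1.\tag{3}$$

A point $(i,b)$ lies in $\Omega'$ exactly when $(i,j)\in\Omega$ for some $j$ with $B_{bj}=1$. For fixed $b$ there are at most $\rho$ such $j$, and each contributes at most $d_c$ values of $i$. So every column of $\Omega'$ has at most $\rho d_c$ points. Applying Proposition 1 for $A$ to each column of $Z$ gives

$$\|Z_{\Omega'}\|_1\le\delta_A^{-1}\|AZ\|_1+4\epsilon\|Z\|_1.$$

Substitute this into (3) and use $\|Z\|_1\le\delta_B\|V\|_1$. $\blacksquare$

The passage from a nullspace property to recovery is standard.

**Proposition 3.** *Suppose $\|X^*\|_1\le\|X\|_1$, and that $V=X^*-X$ satisfies $\|V_\Omega\|_1\le\frac16\|V\|_1+\beta$. Then $\|V\|_1\le3\|X_{\Omega^c}\|_1+3\beta$.*

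*Proof.* We have

$$\|X\|_1\ge\|X+V\|_1\ge\|X_\Omega\|_1-\|V_\Omega\|_1+\|V_{\Omega^c}\|_1-\|X_{\Omega^c}\|_1.$$

Hence $\|V\|_1\le2\|V_\Omega\|_1+2\|X_{\Omega^c}\|_1\le\frac13\|V\|_1+2\beta+2\|X_{\Omega^c}\|_1$. Rearranging gives the claim. $\blacksquare$

*Proof of Theorems 1 and 2.* Take $\epsilon=1/48$ and the matrices of Section 2.2.

For $B$, apply Lemma 2 with $s=2$ and $K=d$. It requires $12e\cdot48^2\sqrt{edp}$ rows, which is at most $n$.

For $A$, take $s=\lceil L\rceil\le2L$ and $K=\rho d$. Here $d\le K\le\sqrt{dp/L}$, so $(ep/K)^{1/s}\le e$. The lemma requires at most $C_1LK\le n$ rows.

Thus, with probability at least $1-1/(2p^2)$, the hypotheses of Proposition 2 hold with $d_r=d_c=d$. The rest of the argument is deterministic.

Given $X$ and $\hat Y$, choose a $d$-distributed $\Omega$ with $\|X_{\Omega^c}\|_1=\sigma_d(X)$. Both $X$ and $X^*$ are feasible for (P$_2$), so $\|X^*\|_1\le\|X\|_1$ and $\|A(X^*-X)B^T\|_1\le2\eta$. Propositions 2 and 3, with $\beta=2\eta/(\delta_A\delta_B)$, give Theorem 2. Theorem 1 is the case $\eta=\sigma_d(X)=0$.

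Finally, $AVB^T$ is a submatrix of $SVS^T$. So $\|AVB^T\|_1\le\|SVS^T\|_1$, and the same argument applies to $S$. $\blacksquare$

**Remark (Explicit matrices).** For each fixed $\alpha,\epsilon>0$ and each $K\le p$, Guruswami, Umans and Vadhan [10] construct explicit $(K,\epsilon)$-expanders with $p$ columns, degree $\delta=(\log p)^{O(1)}$ and at most $\delta^2K^{1+\alpha}$ rows. Take $\epsilon=1/48$, $\rho=\lfloor\sqrt{p/d}\rfloor$ and $K=\min(p,2\rho d)$, and split at level $\rho$. The result can serve as both $A$ and $B$ in Proposition 2. This gives a deterministic sketch with $m\le(dp)^{(1+\alpha)/2}(\log p)^{O(1)}$.

### 3.2 Proof of Theorem 3

*Part (a).* Take $\mathcal F$ and $h$ from Lemma 1 for $\lfloor d/2\rfloor$-distributed matrices. Then $\log|\mathcal F|$ is at least a constant times $dpL$. Give the range of $\Phi$ the norm

$$\|y\|=\min\{\|X\|_1:\Phi X=y\}.$$

Differences of members of $\mathcal F$ are $d$-distributed sparse, so $\|\Phi F-\Phi F'\|=\|F-F'\|_1>h/4$ for $F\ne F'$. The balls of radius $h/8$ about the points $\Phi F$ are therefore disjoint. They all lie in the ball of radius $9h/8$ about the origin. Comparing volumes gives $|\mathcal F|\le9^M$.

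*Part (b).* We work in the general setting of Lemma 1 and prove

$$M\ge c_q\,\frac{\theta P\log(e/\theta)}{\log(2\kappa)},\tag{4}$$

with $c_q>0$ depending only on $q$. This is immediate if $|\mathcal F|\le16$. It is also immediate if $M>P$, since $\theta\log(e/\theta)\le1$. Assume that neither holds.

Let $\lambda=1/(16(\kappa+1))$ and let $J\ge1$. Draw $F_0,\dots,F_{J-1}$ uniformly from $\mathcal F$. Draw $U$ uniformly from the Euclidean ball of radius $h/\sqrt P$ in $\mathbb R^P$, so that $\|U\|_1\le h$. These choices are independent of one another and of the randomness $\omega$ defining $(\Phi,\Delta)$. Put

$$X=\sum_{j=0}^{J-1}\lambda^jF_j+\lambda^JU,\qquad X_j=\lambda^{-j}\Big(X-\sum_{i<j}\lambda^iF_i\Big).$$

Then $\|X_j-F_j\|_1\le2\lambda h$. Since $X_j$ is independent of $\omega$, with probability at least $1/2$ we have

$$\|\Delta(\Phi X_j)-F_j\|_1\le2(\kappa+1)\lambda h=h/8.$$

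On this event, $F_j$ is the unique member of $\mathcal F$ nearest to $\Delta(\Phi X_j)$. Moreover, $\Phi X_j$ can be computed from $\omega$, $\Phi X$ and $F_0,\dots,F_{j-1}$. Fano's inequality and the chain rule give

$$I(F_0,\dots,F_{J-1};\Phi X\mid\omega)\ge J\big(\tfrac12\log|\mathcal F|-\log2\big)\ge\tfrac J4\log|\mathcal F|.$$

For an upper bound, fix $\omega$. Then $\Phi X$ is a function of $QX$ for some $M\times P$ matrix $Q$ with orthonormal rows. Write $\operatorname{ent}$ for differential entropy. Since $\|QX\|_2\le\|X\|_1\le2h$,

$$\begin{aligned}I(F_0,\dots,F_{J-1};QX)&=\operatorname{ent}(QX)-\operatorname{ent}(\lambda^JQU)\\&\le M\log(4h)-\operatorname{ent}(QU)+MJ\log(1/\lambda).\end{aligned}$$

The quantity $\operatorname{ent}(QU)$ is finite and independent of $J$. By rotation invariance it is also independent of $Q$. Dividing by $J$ and letting $J\to\infty$ gives $M\log(1/\lambda)\ge\frac14\log|\mathcal F|$. As $\log(1/\lambda)\le5\log(2\kappa)$, this proves (4). For square matrices, $\theta P\log(e/\theta)=dpL$. $\blacksquare$

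### 3.3 Proof of Theorem 4

*Part (a).* Choose $\Omega$ attaining $\sigma_d(X)$, and assume the conclusion of Lemma 3. Suppose $AVB^T=0$. Summing the entries of this matrix over $\mathcal N(f)$ gives $\sum_gG_{fg}V_g=0$. Since $G_{ff}\ge\delta(\delta-1)\ge\frac34\delta^2$,

$$\tfrac34\delta^2\|V_\Omega\|_1\le\sum_{f\in\Omega}\sum_{g\ne f}G_{fg}|V_g|\le\tfrac18\delta^2\|V\|_1.$$

Proposition 3 now applies with $\beta=0$.

*Part (b).* Take $C=C_1$ and $\rho=\lfloor\sqrt{p/d}\rfloor$. By Lemma 2 with $s=\lceil L\rceil$, both matrices are $(2\rho d,1/48)$-expanders with probability at least $1-1/(2p^2)$.

Each row sum of $B$ is binomial with mean $\delta p/m\le\rho/6$. Since $m=O(p)$ and $\rho\ge\log^{3/2}p-1$, some row sum exceeds $\rho$ with probability at most $m2^{-\rho}\le p^{-2}$. Propositions 2 and 3 complete the proof. $\blacksquare$

### 3.4 Proof of Corollaries 1 and 2

Both lower bounds are instances of (4). We prove the upper bounds.

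*Corollary 1.* Take $\epsilon=1/48$ and $C$ large. By Lemma 2 and the second condition in (2), there is a $(2d_r,\epsilon)$-expander of degree $144s$ with $p_2$ columns and $\lfloor m_2/2\rfloor$ rows. Split it at level $\rho=\lceil288sp_2/m_2\rceil$. This gives a matrix $B$ with at most $m_2$ rows.

Put $L_1=\log(ep_1/d_c)=\log(ep_1p_2/k)$ and $K=\rho d_c$. The first condition in (2) gives

$$d_c\le K\le\frac{289sk}{m_2}\le\frac{289m_1}{CL_1}.$$

So $K\le p_1$ and $m_1\ge C_1L_1K$. Lemma 2, with $\lceil L_1\rceil$ in place of $s$, supplies a $(2K,\epsilon)$-expander $A$ with $m_1$ rows. Now apply Propositions 2 and 3.

If $d_cp_2=d_rp_1$, transpose so that $m_2/p_2\ge m_1/p_1$. The single condition then gives $m_2\ge\sqrt{C'd_rp_2}$. With $C'=4eC^2$, both conditions in (2) hold for $s=2$. $\blacksquare$

*Corollary 2.* Let $\epsilon=1/(24q)$, $\mu=(dL/p)^{1/q}\le1$ and $\rho=\lfloor1/\mu\rfloor$. Then

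$$d\rho^{q-2}\le\mu^2p/L,\qquad d\rho^{q-1}\le\mu p/L.$$

Lemma 2 with $s=2$, followed by splitting, gives a $(2d\rho^{q-2},\epsilon)$-expander $B$ with at most $\rho$ ones per row. With $s=\lceil L\rceil$ it gives a $(2d\rho^{q-1},\epsilon)$-expander $A$. Both have $O_q(\mu p)$ rows, as required. Use $B$ in directions $1,\dots,q-1$ and $A$ in direction $q$.

Start from an array $V_0=V$ and a $d$-distributed set $\Omega_0=\Omega$. Obtain $V_t$ from $V_{t-1}$ by applying the $t$-th matrix, divided by its degree, to each line in direction $t$. Obtain $\Omega_t$ by replacing the part of $\Omega_{t-1}$ on each such line by its neighborhood.

Then $\|V_t\|_1\le\|V\|_1$. For $t<q$, the count in Proposition 2 shows inductively that each line in a direction greater than $t$ has at most $d\rho^t$ points of $\Omega_t$. Proposition 1 therefore gives

$$\|(V_{t-1})_{\Omega_{t-1}}\|_1\le\|(V_t)_{\Omega_t}\|_1+4\epsilon\|V\|_1\qquad(1\le t\le q).$$

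If the sketch of $V$ vanishes, summing yields $\|V_\Omega\|_1\le\frac16\|V\|_1$, and Proposition 3 applies. $\blacksquare$

## 4 Conclusions

Stable recovery of $d$-distributed sparse matrices requires on the order of $dp\log(ep/d)$ linear measurements. Two-sided sparse binary sketches attain this number, uniformly and by linear programming. The product structure therefore costs only a constant factor. Our constants are large, and we have not tried to optimize them.

Two questions remain open. We do not know whether a single matrix from $\mathcal B(m,p,\delta)$, used on both sides without stacking, gives uniform recovery at the optimal dimension. For rectangular matrices with unequal row and column densities, Corollary 1 leaves a gap when (2) forces $s$ to grow.

## Appendix A: Proof of Lemma 1

Choose $h$ points in turn, each uniformly among the unused positions that keep the set distributed. After $j\le h-1$ choices, at most $j/d_t$ lines in direction $t$ are full, and they cover at most $j/\theta$ positions. So at most $(q+1)j/\theta\le P/2$ positions are unavailable. In particular, the process can be completed.

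Suppose first that $\theta\le1/200$. Since $\theta P$ is a positive integer, $h\le\theta P$. Each new point therefore falls in a given $h$-set with conditional probability at most $2\theta$. The random set meets that set in at least $h/2$ points with probability at most $2^h(2\theta)^{h/2}=(8\theta)^{h/2}$.

Take a maximal family of distributed $h$-sets whose pairwise intersections are smaller than $h/2$, and let $\mathcal F$ consist of their indicators. By maximality, the random set always meets some member in at least $h/2$ points. Hence

$$\log|\mathcal F|\ge\frac h2\log\frac1{8\theta}\ge\frac h4\log\frac e\theta.$$

If $\theta>1/200$, fix one distributed $h$-set. Let $\mathcal F$ be a maximal family of binary arrays supported on it with pairwise distances greater than $h/4$. By Hoeffding's inequality, a Hamming ball of radius $h/4$ contains at most a fraction $e^{-h/8}$ of the cube. So $\log|\mathcal F|\ge h/8\ge\frac h{60}\log(e/\theta)$. $\blacksquare$

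## Appendix B: Proof of Lemma 2

Fix a set of $j\le\min(2K,p)$ columns and reveal its $\delta j$ edges one at a time, where $\delta=3s/\epsilon$. If $i$ edges of the current column have been revealed, the next lands in a previously used row with conditional probability at most $(\delta j-i)/(n-i)\le\delta j/n$.

Expansion can fail for this set only if this happens at least $\epsilon\delta j=3sj$ times. That has probability at most

$$\binom{\delta j}{3sj}\Big(\frac{\delta j}n\Big)^{3sj}\le\Big(\frac{e\delta j}{\epsilon n}\Big)^{3sj}\le\Big[\Big(\frac j{2K}\Big)^{3s}\Big(\frac K{ep}\Big)^3\Big]^j\le\Big(\frac j{2ep}\Big)^{3j}.$$

There are at most $(ep/j)^j$ sets of size $j$. The total failure probability is therefore at most

$$\sum_{j=1}^p8^{-j}\Big(\frac j{ep}\Big)^{2j}\le\frac1{p^2}\sum_{j\ge1}j^28^{-j}<\frac1{4p^2}.\qquad\blacksquare$$

## Appendix C: Proof of Lemma 3

Fix $g=(i,j)$. It suffices to show that the bound fails for this $g$ with probability at most $7p^{-4}$. Define

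$$\xi_u=|N_A(i)\cap N_A(u)|,\qquad\zeta_v=|N_B(j)\cap N_B(v)|,\qquad\tau=\frac{\delta}{50\sqrt{dp}}.$$

Then $G_{(u,v),g}\le\xi_u\zeta_v$. For large $p$,

$$\frac{\delta^2}m\le\tau,\qquad dp\tau^2=\frac{\delta^2}{2500},\qquad d\tau\le p^{-\gamma/3},\qquad p\tau\ge\frac{p^{\gamma/2}}{50}.$$

**Part 1: a regularity event.** Let $\mathcal E$ be the event that all of the following hold.

1. $\xi_u\le t$ for all $u\ne i$, and $\zeta_v\le t$ for all $v\ne j$.
2. $\sum_{u\ne i:\,(u,v)\in\Omega}\xi_u\le t$ for all $v$, and $\sum_{v\ne j:\,(u,v)\in\Omega}\zeta_v\le t$ for all $u$.
3. $\sum_{u\ne i}\xi_u\le6p\tau$.

Given column $i$ of $A$ and a set $U\not\ni i$, the sum $\sum_{u\in U}\xi_u$ counts the ones in a fixed $\delta\times|U|$ submatrix. Any $r$ of its entries all equal one with probability at most $(\delta/m)^r$. Hence, for integers $r\ge1$,

$$\mathbb P\Big(\sum_{u\in U}\xi_u\ge r\Big)\le\frac{(|U|\tau)^r}{r!}.$$

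The same holds for $\zeta$ when $U\not\ni j$. Each of the at most $4p$ conditions in items 1 and 2 thus fails with probability at most $(d\tau)^t\le p^{-5}$. Item 3 fails with probability at most $2^{-6p\tau}\le p^{-4}$. So $\mathbb P(\mathcal E^c)\le5p^{-4}$.

We now divide $\sum_{f\in\Omega\setminus\{g\}}G_{fg}$ into three sums and bound each by $\delta^2/24$.

**Part 2: positions sharing an index with $g$.** Suppose $(u,v)\ne(i,j)$ has a coordinate in $\{i,j\}$. Then either $u\in\{i,j\}$ and $v\ne j$, or $v\in\{i,j\}$ and $u\ne i$. Since $\xi_u,\zeta_v\le\delta$, item 2 bounds the total contribution of these positions on $\mathcal E$ by $4\delta t$. This is at most $\delta^2/24$ for large $p$.

For the remaining positions, let $R=[p]\setminus\{i,j\}$ and condition on columns $i$ and $j$ of both matrices. Whether $A$ and $B$ are independent or equal, the pairs of columns $(A_u,B_u)$ are independent over $u\in R$. We will use the inequality

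$$\mathbb E\,e^Z\le e^{2\mathbb EZ}\qquad\text{for random variables }Z\in[0,1].\tag{5}$$

**Part 3: diagonal positions.** Let $D=\sum_{u\in R}G_{(u,u),g}$. For $a\ne b$, the probability that $a\in N_A(u)$ and $b\in N_B(u)$ is at most $(\delta/m)^2$. So the terms of $D$ are independent, with means at most $\tau^2$. On $\mathcal E$ they are at most $t^2$. Truncating them at $t^2$, and using (5) and Markov's inequality, gives

$$\mathbb P\big(\mathcal E\cap\{D>\delta^2/24\}\big)\le\exp\Big(\frac{2p\tau^2-\delta^2/24}{t^2}\Big)\le\exp\Big(-\frac{\delta^2}{200t^2}\Big)\le p^{-4}.$$

**Part 4: off-diagonal positions.** Let $H$ be the sum of $\xi_u\zeta_v$ over $(u,v)\in\Omega\cap R^2$ with $u\ne v$. For $Q\subset R$ and $v\in R\setminus Q$, put

$$w_v=\sum_{u\in Q:\,(u,v)\in\Omega}\xi_u,\qquad H_Q=\sum_{v\in R\setminus Q}w_v\min(\zeta_v,t).$$

A uniformly random $Q$ contains $u$ and omits $v$ with probability $1/4$. So on $\mathcal E$, the average of $H_Q$ over all $Q$ equals $H/4$.

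Let $\mathcal E_Q$ be the event that $w_v\le t$ for all $v$ and $\sum_vw_v\le6dp\tau$. It contains $\mathcal E$, and under our conditioning it depends only on the columns in $Q$. Given these columns, on $\mathcal E_Q$ the terms of $H_Q$ are independent, lie in $[0,t^2]$, and have total mean at most $6dp\tau^2$. Jensen's inequality and (5) give

$$\mathbb E\big[\mathbf 1_{\mathcal E}\,e^{H/(4t^2)}\big]\le2^{-|R|}\sum_{Q\subset R}\mathbb E\big[\mathbf 1_{\mathcal E_Q}\,e^{H_Q/t^2}\big]\le e^{12dp\tau^2/t^2}.$$

By Markov's inequality,

$$\mathbb P\big(\mathcal E\cap\{H>\delta^2/24\}\big)\le\exp\Big(\Big(\frac{12}{2500}-\frac1{96}\Big)\frac{\delta^2}{t^2}\Big)\le\exp\Big(-\frac{\delta^2}{200t^2}\Big)\le p^{-4}.$$

The bounds in Parts 3 and 4 hold for every value of the conditioned columns, and hence unconditionally. Outside an event of probability $7p^{-4}$, the three sums therefore total at most $\delta^2/8$. A union bound over the $p^2$ positions $g$ completes the proof. $\blacksquare$
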